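\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,hyperref}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Eg}[Thm]{Example}

\newcommand{\HH}{\mathbb H}
\newcommand{\R}{\mathbb R}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}

\begin{document}

\title{Counting the generators of infinitely generated Veech groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a Fuchsian group, let $r(x)$ be the number of generators needed to reach all elements of Frobenius norm at most $x$. Edwards, Sanderson and Schmidt asked how $r(x)$ grows. For every infinitely generated Veech group in genus two we prove that $x^{1/2-o(1)}\le r(x)\le Cx^{1-\eta}$ for some $\eta>0$, and that $r(x)\ge c\,x^{3/5}$ for arbitrarily large $x$. The number $1/2$ arises as a Lyapunov exponent. Corresponding bounds hold in every genus when the trace field is quadratic and the orbit closure has dimension three.

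For any Fuchsian group acting conservatively on the circle, we show that the growth exponent of $r$ is that of the area of balls in the quotient. Consequently, if a Veech group of any genus has $r(x)=o(\sqrt x)$, then either it is a lattice or its Dirichlet domain meets the circle in a set of positive measure.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{s:intro}
Veech \cite{V} showed that a translation surface whose Veech group is a lattice has especially simple dynamics, and lattice Veech groups have since been studied in great detail. Much less is known about the other non-elementary Veech groups. Hubert--Schmidt \cite{HS1} and McMullen \cite{Mc2} discovered that these can be infinitely generated, and Lanneau--Nguyen \cite{LN} found further examples among Prym eigenforms. In each case the group is shown to have full limit set without being a lattice. That argument does not tell us how often new generators appear.

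\subsection{Counting generators}
For a Fuchsian group $\Gamma$, let $r(x)$ be the least number of generators of a subgroup of $\Gamma$ that contains all elements of Frobenius norm at most $x$. The algorithm of Edwards, Sanderson and Schmidt \cite{ESS} lists a Veech group in order of norm. They ran it on one of McMullen's surfaces and found that, up to sign, two parabolic elements generate all $25{,}010$ elements of norm at most $256$. They then asked about the growth of $r(x)$ for infinitely generated groups \cite[\S6.2]{ESS}.

\subsection{Power growth}
We show that the growth is bounded above and below by powers of $x$. For every infinitely generated Veech group in genus two there is an $\eta>0$ such that
\[
x^{1/2-o(1)}\;\le\; r(x)\;\le\; C\,x^{1-\eta}
\qquad\text{and}\qquad
\limsup_{x\to\infty}\frac{r(x)}{x^{3/5}}>0,
\]
see Corollary~\ref{c:genusTwo}. This is a case of our main result, Theorem~\ref{t:main}, in which $1/2$ is replaced by a Lyapunov exponent of the Kontsevich--Zorich cocycle. That theorem applies whenever the trace field is quadratic and the orbit closure has complex dimension three. It also shows that these groups are \emph{conservative}: their Dirichlet domains meet the circle at infinity in a null set. This is stronger than having full limit set.

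\subsection{Generators and area}
The link with geometry holds for all Fuchsian groups. Up to constants, $r(x)$ is the number of sides of the Dirichlet domain that come within distance $\log x$ of its center (Proposition~\ref{p:sides}). For a conservative group, its growth exponent is therefore that of the area of balls in the quotient (Theorem~\ref{t:area}).

This gives a gap valid in every genus. A conservative Veech group is either a lattice or has $r(x)\ge c\sqrt x$ for arbitrarily large $x$, see Theorem~\ref{t:gap}.

\subsection{Method, and related work}
Galois conjugation of periods gives a height function on the Teichm\"uller disk. Modulo the Veech group, the thick points of height at most $H$ occupy area $O(H^2)$. A typical geodesic of length $R$ reaches height only about $e^{\lambda R/2}$, where $\lambda<1$, so typical geodesics must collide in the quotient. To count generators we must show that these collisions are not all explained by a few short loops. We do this by using positive harmonic functions to bound the number of ways of descending from a given point.

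Galois conjugates were used to measure complexity by McMullen \cite{Mc2,Mc3}. They were also used by Lehnert \cite{Le}, who showed that certain Hubert--Schmidt groups have critical exponent strictly between $1/2$ and $1$; his is the closest quantitative result that we know. Our height measures the failure of the torsion condition that M\"oller \cite{Mo} proved for lattice surfaces. Horodisks at non-parabolic periodic directions were used by Hubert--Schmidt \cite{HS2} to produce infinite ends. The relation between conservativity and area growth goes back to Sullivan \cite{Su}; see \cite{CGYZ} for recent developments.

We do not determine the exact growth exponent. Nor do we settle whether a Veech group can be hyperbolic cyclic, or non-elementary and of the second kind \cite{HMSZ}.

\section{Background}\label{s:back}
We fix notation and state the results that we quote.

\subsection{Fuchsian groups}
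See \cite{Be} for the basic theory. Give $\HH$ the metric $d$ of curvature $-1$. Let $\Gamma\subset\mathrm{PSL}_2(\R)$ be discrete, and let $o\in\HH$ have trivial stabilizer. Write $B_R$ for the open ball of radius $R$ about $o$, and $z_\theta(t)$ for the unit speed ray from $o$ in direction $\theta$. A \emph{unit ball} is a closed ball of radius one.

Let $F$ be the closed Dirichlet domain centered at $o$. A \emph{side} of $F$ is a nondegenerate segment $F\cap\gamma F$. Its endpoints in $\HH$ are \emph{vertices}; these are the points of $F$ having at least three nearest points in $\Gamma o$. Put
\[
m(R)=\mathrm{Leb}\{\theta: z_\theta(R)\in F\},\qquad
A(R)=\mathrm{area}(F\cap B_R)=\int_0^R m(t)\sinh t\,dt .
\]
Thus $A(R)$ is the area of the image of $B_R$ in $\Gamma\backslash\HH$, and $m(R)$ decreases to the measure of the boundary at infinity of $F$. We call $\Gamma$ \emph{conservative} if this limit is zero. Equivalently $A(R)=o(e^R)$, so the choice of $o$ is immaterial. A conservative group has full limit set.

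\bigskip
\noindent{\bf Convention.} The letters $C$ and $c$ denote positive constants that may change from line to line. They may depend on the group or surface, on $o$, and on any compact set that has been fixed.

\subsection{Translation surfaces}
Throughout, $X=(X,\omega)$ is a closed translation surface of genus at least two and area one. We write $\Sigma$ for the zero set of $\omega$, and $\Gamma$ for the image of the Veech group in $\mathrm{PSL}_2(\R)$.

\subsubsection{The Teichm\"uller disk}
For $g\in\mathrm{SL}_2(\R)$ and $z=g^{-1}\cdot i$, put $X_z=g\cdot X$. This surface is defined up to rotation, and we identify its cohomology with that of $X$. For $\gamma\in\Gamma$ the surfaces $X_{\gamma z}$ and $X_z$ are isomorphic. The pointed Riemann surfaces $(X_z,\Sigma)$ vary holomorphically with $\bar z$. Hyperbolic distance $t$ corresponds to time $t/2$ for the Teichm\"uller flow.

If $\Gamma$ contains a hyperbolic element, then its trace generates the trace field $K$. After applying an element of $\mathrm{SL}_2(\R)$, all relative periods of $X$ then lie in $K^2$ (\cite{KS}, \cite[\S9]{Mc2}).

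\subsubsection{Orbit closures}
By \cite{EMM}, the closure $\cM$ of $\mathrm{GL}_2^+(\R)\cdot X$ is a properly immersed suborbifold of the stratum. In period coordinates it is modeled on $T\otimes\mathbb C$ for a subspace $T\subset H^1(X,\Sigma;\R)$. Let $p:H^1(X,\Sigma;\R)\to H^1(X;\R)$ be the projection. The space $p(T)$ is symplectic \cite{AEM}, and $\cM$ has \emph{rank one} if $p(T)$ is the tautological plane spanned by $\mathrm{Re}\,\omega$ and $\mathrm{Im}\,\omega$. This is automatic when $\dim_{\mathbb C}\cM=3$. The Galois conjugates of the flat bundle $p(T)$ are sub-variations of Hodge structure \cite{Fi}.

\subsubsection{Cylinders}\label{sss:cyl}
A direction is fixed by a parabolic element of $\Gamma$ exactly when it is periodic with commensurable moduli \cite{V}. We call such a direction \emph{parabolic}. A hyperbolic element cannot fix the direction of a saddle connection, so a non-parabolic cylinder direction has trivial stabilizer in $\Gamma$.

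In rank one, every cylinder direction is periodic \cite[Theorem~1.5]{W}. If $\Gamma$ is not a lattice, then some cylinder direction is not parabolic. This is due to Lanneau--Nguyen--Wright \cite{LNW} in rank one and to Gottlieb Fenves \cite{GF} in general. We use the general case only for Theorem~\ref{t:gap}.

\subsubsection{Dynamics along rays}
Compact sets $\cK$ in the area one locus of $\cM$ will always be rotation invariant and contain a neighborhood of $X_o$. We need three facts.
\begin{itemize}
\item[(D1)] (Forni \cite{Fo}.) Let $\xi\in H^1(X;\R)$ be nonzero and symplectically orthogonal to the tautological plane. The logarithm of its Hodge norm on $X_z$ has gradient at most $1/2$. For each $\cK$ there is a $\delta\in(0,1)$ such that the gradient is at most $(1-\delta)/2$ whenever $X_z\in\cK$.
\item[(D2)] (Athreya \cite{At}.) For each $\epsilon>0$ there is a $\cK$ with the following property. The set of $\theta$ for which $X_{z_\theta(t)}$, $0\le t\le R$, spends time more than $\epsilon R$ outside $\cK$ has measure exponentially small in $R$.
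\item[(D3)] (Chaika--Eskin \cite{CE}.) For almost every $\theta$, the ray $z_\theta$ equidistributes for the affine measure of $\cM$. It also satisfies the conclusions of the Oseledets theorem, with the exponents of that measure, on any given continuous invariant subbundle of the Hodge bundle.
\end{itemize}

\section{Generators, sides and area}\label{s:fuchsian}
In this section $\Gamma$ is any Fuchsian group.

\subsection{Generators are counted by sides}

\begin{Def}
Let $N(R)$ be the number of sides of $F$ that meet $B_R$. Let $\rho(R)$ be the least number of generators of a subgroup of $\Gamma$ containing every $\gamma$ with $d(o,\gamma o)<2R$.
\end{Def}

The Frobenius norm satisfies $\|\gamma\|^2=2\cosh d(i,\gamma i)$. Hence, for large $x$,
\begin{equation}\label{e:rrho}
\rho(\log x-C)\le r(x)\le\rho(\log x+C).
\end{equation}
In particular, none of our growth estimates is affected by conjugating $\Gamma$.

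If a Fuchsian group $\Delta$ has $n$ generators, then its orbifold Euler characteristic satisfies
\begin{equation}\label{e:chi}
-\chi(\Delta)\le n-1 .
\end{equation}
This is clear for torsion-free groups. The general case follows by applying Schreier's index inequality to a torsion-free subgroup of finite index.

\begin{Prop}\label{p:sides}
We have $\rho(R)\le N(R)\le 12\rho(R)+6$.
\end{Prop}
\begin{proof}
Suppose $d(o,\gamma o)<2R$. Join $o$ to $\gamma o$ by a path in $B_R\cup\gamma B_R$ that avoids the vertices of the Dirichlet tessellation and is transverse to its sides. If the path passes from $gF$ to $g'F$ at a point $q$, then $d(q,go)=d(q,\Gamma o)<R$. So the side $F\cap g^{-1}g'F$ meets $B_R$. Thus $\gamma$ is a product of the pairings of such sides, and the first inequality follows.

Now let $\Delta$ be a subgroup realizing $\rho(R)$. As in \cite{ESS}, its Dirichlet domain $F_\Delta$ agrees with $F$ in $B_R$, because the bisectors of all other elements miss this ball. So $F_\Delta$ has at least $N(R)$ sides.

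Compactify $\Delta\backslash\HH$ by adding one point for each end. Let $g$ be the genus, and let $s$ be the total number of ends and cone points. The image of $\partial F_\Delta$, together with the added points, is a graph whose complement is a disk. We count the $s$ special points among its vertices; all other vertices have degree at least three. If there are $v$ vertices and $e$ edges, then $v-e+1=2-2g$ and $2e\ge3(v-s)$. Hence $e\le6g+3s-3$.

By \eqref{e:chi} we have $2g-2+s/2\le\rho(R)-1$, so $e\le6\rho(R)+3$. Finally, $F_\Delta$ has at most $2e$ sides.
\end{proof}

The pairings used in the first paragraph themselves move $o$ by less than $2R$. So our estimates also hold for the rank of the subgroup generated by the elements of norm at most $x$.

\subsection{Sides are counted by area}

\begin{Lem}\label{l:sidesArea}
For $R\ge1$,
\[
N(R)\le C\big(1+A(R+1)\big),\qquad m(R)-m(R+1)\le Ce^{-R}N(R+1).
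\]
\end{Lem}
\begin{proof}
Choose $t\in[R+\frac12,R+1]$ so that $\partial B_t$ contains no vertex and is tangent to no side. By Gauss--Bonnet, the exterior angles of the convex set $F\cap B_t$ sum to at most $2\pi+A(t)$.

Equivalent vertices of $F$ are equidistant from $o$, and at least three tiles meet at each vertex. So the vertices in $B_t$ form complete equivalence classes, and in each class the exterior angles average at least $\pi/3$.

A side meeting $B_R$ either has a vertex in $B_t$ or reaches $\partial B_t$. In the latter case its angle $\alpha$ with the radial direction there satisfies
\[
\sin\alpha\le\sinh R/\sinh t\le e^{-1/2}.
\]
The exterior angle $\pi/2-\alpha$ at that corner is therefore bounded below. The first inequality follows.

A ray that leaves $F$ at a radius in $[R,R+1)$ does so through a side meeting $B_{R+1}$. A geodesic meets the annulus $B_{R+1}\setminus B_R$ in a set of uniformly bounded length, and this set subtends an angle at most $Ce^{-R}$ at $o$. This gives the second inequality.
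\end{proof}

\begin{Thm}\label{t:area}
Let $\Gamma$ be a conservative Fuchsian group and let $0<a<1$. Then $r(x)=O(x^a)$ if and only if $A(R)=O(e^{aR})$, and $r(x)=o(x^a)$ if and only if $A(R)=o(e^{aR})$. In particular,
\[
\limsup_{x\to\infty}\frac{\log r(x)}{\log x}=\limsup_{R\to\infty}\frac{\log A(R)}{R}.
\]
\end{Thm}
\begin{proof}
By \eqref{e:rrho} and Proposition~\ref{p:sides}, we may replace $r(e^R)$ by $N(R)$. The first inequality of Lemma~\ref{l:sidesArea} carries either bound from $A$ to $N$. Since $m(R)\to0$, the second inequality gives
\[
e^Rm(R)\le C\sum_{n\ge0}e^{-n}N(R+n+1).
\]
As $a<1$, either bound passes from $N(R)$ to $e^Rm(R)$. As $a>0$, it then passes to $A(R)$ by integration. Both exponents lie in $[0,1]$, so they are equal.
\end{proof}

\section{Non-parabolic directions force large area}\label{s:horo}

\subsection{A horodisk in every genus}

\begin{Prop}\label{p:horodisk}
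If $X$ has a non-parabolic cylinder direction, then $A(R)\ge c\,e^{R/2}$ for large $R$.
\end{Prop}
\begin{proof}
Make the direction horizontal, and fix a horizontal cylinder, of area $a$ say. For $z$ in a suitable horodisk $U=\{\mathrm{Im}\,z>y_0\}$, its circumference on $X_z$ is less than $\sqrt a$. Its height is then greater than $\sqrt a$.

Fix $z\in\HH$. Each $\gamma\in\Gamma$ with $\gamma z\in U$ gives a cylinder on $X_z$ of area $a$ and circumference less than $\sqrt a$. Distinct elements give distinct directions, since the stabilizer of the horizontal direction is trivial. Two such cylinders are disjoint, because a closed leaf of one is too short to cross the other. So there are at most $1/a$ such elements $\gamma$. Hence
\[
A(R)\ge a\cdot\mathrm{area}(U\cap B_R)\ge c\,e^{R/2}.\qedhere
\]
\end{proof}

\begin{Thm}\label{t:gap}
Suppose that the Veech group of a closed translation surface satisfies $r(x)=o(\sqrt x)$. Then either it is a lattice, or its Dirichlet domain meets the circle at infinity in a set of positive Lebesgue measure.
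\end{Thm}
\begin{proof}
If the group is not a lattice, then \S\ref{sss:cyl} and Proposition~\ref{p:horodisk} give $A(R)\ge c\,e^{R/2}$. By Theorem~\ref{t:area}, the group cannot then be conservative.
\end{proof}

\subsection{Below the horodisk}
Over a quadratic field, a Liouville inequality lets us go much further.

\begin{Prop}\label{p:ford}
Suppose that the relative periods of $X$ lie in $K^2$ for a real quadratic field $K$, and that $X$ has a periodic direction which is not parabolic. Then $A(R)\ge c\,e^{3R/5}$ for large $R$.
\end{Prop}
\begin{proof}
Use $\mathrm{SL}_2(K)$ to make the direction horizontal, and let $\sigma$ denote conjugation in $K$. If a saddle connection has holonomy $(x,y)$, then $|y|$ is the sum of the heights of the horizontal cylinders that it crosses. Hence $|y^\sigma|\le C|y|$.

Let $\gamma\in\Gamma$ be nontrivial, with bottom row $(a,b)\in K^2$. Then $a\ne0$. Since $\gamma$ permutes holonomy vectors, every saddle connection satisfies
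\begin{equation}\label{e:conj}
|a^\sigma x^\sigma+b^\sigma y^\sigma|\le C\,|ax+by| ,
\end{equation}
with $C$ independent of $\gamma$. Applying this to a fixed horizontal saddle connection $(x_0,0)$ gives $|a^\sigma|\le C|a|$. Moreover $ax_0$ is a period of $\mathrm{Im}\,\omega$, and these periods form a finitely generated subgroup of $K$. So $|aa^\sigma|\ge c$.

Choose two horizontal cylinders, of circumferences $w_j$ and heights $h_j$, whose moduli $\mu_j=h_j/w_j$ have irrational ratio. Then $\mu_1/\mu_1^\sigma\ne\mu_2/\mu_2^\sigma$. The $j$th cylinder contains saddle connections $(t_j-nw_j,h_j)$ for all $n\in\mathbb Z$, where $t_j\in K$ is fixed. Take $n$ to be an integer nearest to $\mu_jb/a$. The right side of \eqref{e:conj} is then at most $C|a|$. Dividing by $h_j^\sigma$ and using $|a^\sigma|\le C|a|$, we obtain
\[
\Big|\,b^\sigma-a^\sigma\,\frac ba\,\frac{\mu_j}{\mu_j^\sigma}\Big|\le C|a|,\qquad j=1,2 .
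\]
Subtraction gives $|a^\sigma|\,|b/a|\le C|a|$. Altogether,
\begin{equation}\label{e:liouville}
1+|b/a|\le C\,|a|/|a^\sigma|\le C a^2 .
\end{equation}

For a large constant $C_1$ and large $Y$, consider
\[
\Omega=\{x+iy:\ Y\le x\le2Y,\ \ C_1Y^{-1/2}\le y\le1\}.
\]
Let $z\in\Omega$. If $|b/a|\ge Y/2$, then \eqref{e:liouville} gives $|az+b|\ge|a|\,\mathrm{Im}\,z>1$. Otherwise $|az+b|\ge|a|Y/2>1$, since $|a|\ge c$. Thus every nontrivial element of $\Gamma$ strictly lowers the imaginary part of every point of $\Omega$. It follows that $\Omega$ embeds in $\Gamma\backslash\HH$. It has area at least $cY^{3/2}$ and lies within distance $\frac52\log Y+C$ of $o$.
\end{proof}

\section{A height function on the Teichm\"uller disk}\label{s:height}

\begin{Def}
A translation surface is \emph{quadratic of dimension three} if its Veech group contains a hyperbolic element, its trace field $K$ is quadratic, and its orbit closure $\cM$ has complex dimension three.
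\end{Def}

\noindent{\bf Convention.} In this section and the next, $X$ is quadratic of dimension three, with relative periods in $K^2$. We take $o$ on the axis of a hyperbolic element of $\Gamma$.

\subsection{The conjugate plane}
The relative classes of $\mathrm{Re}\,\omega$ and $\mathrm{Im}\,\omega$ have coefficients in $K$. Let $V\subset H^1(X,\Sigma;\R)$ be the plane spanned by their conjugates under $\sigma$. It is preserved by all affine automorphisms.

Its image $p(V)=p(T)^\sigma$ is a symplectic plane. It is orthogonal to $p(T)$: for an affine pseudo-Anosov map $\psi$, the self-adjoint operator $\psi^*+(\psi^*)^{-1}$ acts on these two planes by distinct scalars. So (D1) applies to $p(V)$.

\begin{Def}
Let $\lambda\in[0,1)$ be the top Lyapunov exponent of the flat bundle $p(T)^\sigma$ over $\cM$. For $\xi\in V$ let $\|\xi\|_z$ be the Hodge norm of $p(\xi)$ on $X_z$, and put
\[
\Lambda(z,w)=\sup_{0\ne\xi\in V}\|\xi\|_w/\|\xi\|_z .
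\]
\end{Def}

Since $p(V)$ is a Hodge substructure, all these norms induce the same area form on $V$. Hence $\Lambda$ is symmetric. By (D1), $\Lambda(z,w)\le e^{d(z,w)/2}$.

Give $\ker p\cong\R^\Sigma/\R$ a Euclidean norm invariant under permutations of $\Sigma$. For a linear map $L$ from $V$ to $\ker p$ or to $\R$, let $\|L\|_z$ be its Hilbert--Schmidt norm with respect to $\|\cdot\|_z$. Then $\|L\|_w\le\Lambda(z,w)\|L\|_z$.

\begin{Def}
For $\xi\in V$, let $\xi_z$ be the relative class of the harmonic $1$-form on $X_z$ that represents $p(\xi)$. Define $v_z:V\to\ker p$ by $v_z(\xi)=\xi-\xi_z$. The \emph{height} of $z$ is
\[
h(z)=\|v_z\|_z .
\]
\end{Def}

These constructions are natural under affine automorphisms, so
\begin{equation}\label{e:equiv}
\|v_{\gamma z}\|_{\gamma w}=\|v_z\|_w\qquad(\gamma\in\Gamma).
\end{equation}

\begin{Lem}\label{l:holo}
\begin{enumerate}
\item For each nonzero linear form $\ell$ on $V$, the function $w\mapsto\|\ell\|_w^{-2}$ is harmonic.
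\item There is an antiholomorphic map $\varphi:\HH\to\ker p\otimes\mathbb C$ such that
\[
\tfrac12\,|\varphi(z)|\,\Lambda(o,z)\le h(z)\le|\varphi(z)|\,\Lambda(o,z).
\]
\end{enumerate}
\end{Lem}
\begin{proof}
Choose $\zeta\in V\otimes\mathbb C$ so that $p(\zeta)$ is holomorphic on $X_o$ and the real and imaginary parts of $\zeta$ are orthonormal there. The holomorphic line of $p(V)\otimes\mathbb C$ on $X_z$ is spanned by the image of $\zeta+f(z)\bar\zeta$. Here $f$ is antiholomorphic, $|f|<1$ and $f(o)=0$. The real and imaginary parts of this class are orthogonal on $X_z$, and each has norm $(1-|f(z)|^2)^{1/2}$. Therefore
\[
\|\ell\|_w^{-2}=\frac{1-|f(w)|^2}{\big|\ell(\zeta)+f(w)\overline{\ell(\zeta)}\big|^2}.
\]
This is a multiple of a Poisson kernel composed with $f$, which proves (1).

Put $\varphi(z)=v_z(\zeta+f(z)\bar\zeta)$. Relative periods of holomorphic forms vary holomorphically in a holomorphic family, so $\varphi$ is antiholomorphic. We have $h=|\varphi|(1-|f|^2)^{-1/2}$ and $\Lambda(o,\cdot)^2=(1+|f|)/(1-|f|)$. This proves (2).
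\end{proof}

\subsection{There are few points of small height}

\begin{Prop}\label{p:count}
Fix $\cK$. For $H\ge1$, the set $\{z: X_z\in\cK,\ h(z)\le H\}$ is covered by the $\Gamma$-translates of at most $CH^2$ unit balls.
\end{Prop}
\begin{proof}
Cover $\cK$ by finitely many small, relatively compact period charts of $\cM$. It suffices to treat one of them, modeled on $T'\otimes\mathbb C$ say. The plane $p(T')$ is the tautological plane of every surface in the chart. As the orbit of $X$ is dense, this plane is defined over $K$.

Choose integral absolute cycles $e_1,e_2$ that give coordinates on $p(T')$. Choose an integral relative cycle $u$ that completes them to coordinates on $T'$. For a surface in the chart, define real numbers $\alpha,\beta$ by
\[
\mathrm{hol}(u)=\alpha\,\mathrm{hol}(e_1)+\beta\,\mathrm{hol}(e_2).
\]
These numbers are bounded on the chart. Two area one surfaces in the chart with the same $(\alpha,\beta)$ differ by an element of $\mathrm{SL}_2(\R)$ near the identity. So it is enough to show that the surfaces $X_z$ in the chart with $h(z)\le H$ give $O(H^2)$ pairs $(\alpha,\beta)$.

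On the chart, area is a constant multiple of $\det(\mathrm{hol}(e_1),\mathrm{hol}(e_2))$. So this determinant has the same value for all $X_z$ in the chart. Determinants of periods of $X_z$ are determinants of periods of $X$. By Cramer's rule, $\alpha$ and $\beta$ therefore lie in a fixed finitely generated subgroup of $K$.

Conjugating the defining relation gives
\[
\xi(u)=\alpha^\sigma\xi(e_1)+\beta^\sigma\xi(e_2)\qquad(\xi\in V).
\]
In the chart, $p(V)$ is the fixed plane $p(T')^\sigma$, on which $e_1,e_2$ are also coordinates. Hence $\|\xi\|_z\le C\max_j|\xi(e_j)|$. On the other hand,
\[
|\xi(u)|\le|\xi_z(u)|+C|v_z(\xi)|\le C(1+h(z))\,\|\xi\|_z .
\]
Thus $|\alpha^\sigma|,|\beta^\sigma|\le CH$.

Under $\alpha\mapsto(\alpha,\alpha^\sigma)$, a finitely generated subgroup of $K$ is discrete in $\R^2$. So it has $O(H)$ elements with $|\alpha|\le C$ and $|\alpha^\sigma|\le CH$. The same count applies to $\beta$.
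\end{proof}

\begin{Cor}\label{c:nonzero}
The map $\varphi$ of Lemma~\ref{l:holo} is not identically zero.
\end{Cor}
\begin{proof}
Otherwise $h\equiv0$. By Proposition~\ref{p:count}, the orbit of $X$ would then meet $\cK$ inside the image of a compact subset of $\mathrm{SL}_2(\R)$. But this orbit is dense in the area one locus of $\cM$, which has real dimension five.
\end{proof}

\subsection{The height along a ray}
Given $\cK$, let $\tau(z)$ be the distance from $z$ to the set $\{w: X_w\in\cK\}$.

\begin{Lem}\label{l:drift}
If $d(z,z')\le1$, then $\|v_z-v_{z'}\|_z\le Ce^{\tau(z)}$.
\end{Lem}
\begin{proof}
Consider a surface in the stratum whose saddle connections all have length at least $s$. A segment of length at most $s/100$ lies in one of two kinds of disk: a disk of radius $s/4$ about a zero, or a disk of radius $s/100$ about a point at distance more than $s/5$ from $\Sigma$. In either case the concentric open disk of twice the radius is embedded. By the interior estimate for harmonic functions and the conformal invariance of the $L^2$ norm, the integral of a harmonic form along the segment is at most $C$ times its $L^2$ norm. The constant does not depend on $s$.

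On a surface in $\cK$, any two zeros are joined by a chain of saddle connections of bounded total length. Transport such a chain from a point at distance $\tau=\tau(z)$ from $z$. On both $X_z$ and $X_{z'}$ it has length at most $Ce^{\tau/2}$, and we may take $s=ce^{-\tau/2}$. So the values of $\xi_z$ and $\xi_{z'}$ on the chain are at most $Ce^\tau\|\xi\|_z$ in absolute value. Since $v_z(\xi)-v_{z'}(\xi)=\xi_{z'}-\xi_z$ lies in $\ker p$, these values control its norm.
\end{proof}

Write $z(t)=z_\theta(t)$, and suppose that $\tau(z(t))\le G$ for $0\le t\le R$. Summing Lemma~\ref{l:drift} over steps of length at most one gives, for $0\le t\le t'\le R$ and any $w\in\HH$,
\begin{equation}\label{e:chain}
\|v_{z(t')}-v_{z(t)}\|_w\le C(R+1)\,e^G\max_{t\le s\le t'}\Lambda(z(s),w).
\end{equation}
Also $\|v_o\|_w\le C\Lambda(o,w)$. Hence, for $0\le t\le R$,
\begin{equation}\label{e:height}
h(z(t))\le C(R+1)\,e^G\max_{0\le s\le t}\Lambda(z(s),z(t)).
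\end{equation}

\section{Collisions of geodesics}\label{s:collide}

\subsection{Most rays leave the Dirichlet domain}

\begin{Prop}\label{p:upper}
There is an $\eta\in(0,1)$ such that $m(R)\le Ce^{-\eta R}$. In particular $\Gamma$ is conservative, and $A(R)\le Ce^{(1-\eta)R}$.
\end{Prop}
\begin{proof}
Apply (D2) with $\epsilon=1/2$ to obtain a compact set $\cK_0$, and let $\delta$ be the constant of (D1) for $\cK_0$. Apply (D2) again with $\epsilon=\delta/12$ to obtain $\cK$. Discard the two exponentially small sets of directions.

For a remaining $\theta$, the ray spends at least half of $[0,R]$ in $\cK_0$. So (D1) gives
\[
\Lambda(z_\theta(s),z_\theta(t))\le e^{(1-\delta/2)R/2}\qquad(0\le s,t\le R).
\]
With respect to $\cK$ we may take $G=\epsilon R$, and there is a $t\in[(1-\epsilon)R,R]$ with $X_{z_\theta(t)}\in\cK$. By \eqref{e:height}, the height at this point is at most
\[
H=C(R+1)\,e^{\epsilon R+(1-\delta/2)R/2}.
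\]
By Proposition~\ref{p:count}, the segments $z_\theta([R-1,R])$ therefore project into a subset of $\Gamma\backslash\HH$ of area at most $CH^2e^{\epsilon R}$.

Suppose that the remaining directions with $z_\theta(R)\in F$ have measure $\mu$. Their segments fill a subset of $F$ of area at least $c\mu e^R$. Hence
\[
\mu\le CH^2e^{(\epsilon-1)R}\le C(R+1)^2e^{-\delta R/4}.\qedhere
\]
\end{proof}

\subsection{Typical rays}
From now on fix any $\cK$. By (D3), almost every ray spends a positive asymptotic proportion of its time near $X_o$, so the gaps between its visits to $\cK$ are sublinear. Together with Oseledets regularity, this shows that for almost every $\theta$, uniformly for $0\le s,t\le R$,
\begin{equation}\label{e:typical}
\tau(z_\theta(t))=o(R),\qquad
\log\Lambda(z_\theta(s),z_\theta(t))=\tfrac12\lambda|s-t|+o(R).
\end{equation}

\begin{Lem}\label{l:typicalHeight}
For almost every $\theta$ we have $h(z_\theta(t))\le e^{\lambda t/2+o(t)}$. Moreover, $t^{-1}\log h(z_\theta(t))$ tends to $\lambda/2$ in measure.
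\end{Lem}
\begin{proof}
The first statement follows from \eqref{e:height} and \eqref{e:typical}. Put $u_t(\theta)=t^{-1}\log|\varphi(z_\theta(t))|$. By Lemma~\ref{l:holo}(2) and \eqref{e:typical}, we have $\limsup_t u_t\le0$ almost everywhere, and it remains to show that $u_t\to0$ in measure.

Taking $G=R=t$ in \eqref{e:height} shows that $u_t\le C$ for all $\theta$ and all $t\ge1$. So the positive part of $u_t$ tends to zero in $L^1$. The function $\log|\varphi|$ is subharmonic, and it is not identically $-\infty$ by Corollary~\ref{c:nonzero}. Its circle averages are thus finite and nondecreasing, so $\liminf_t\int u_t\ge0$. Hence $u_t\to0$ in $L^1$.
\end{proof}

For the next definition and the two lemmas after it, assume $\lambda>0$. Fix an integer $k\ge2$ and a number $\epsilon>0$. Given $R$, put $D=R/k$ and $z_j(\theta)=z_\theta(jD)$.

\begin{Def}
Let $E=E(R,k,\epsilon)$ be the set of directions $\theta$ with the following two properties.
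\begin{itemize}
\item[(E1)] There is a point $z$ within distance $\epsilon R$ of $z_k(\theta)$ with $X_z\in\cK$ and $h(z)\le e^{\lambda R/2+\epsilon R}$.
\item[(E2)] For $2\le j\le k$ and every $z$ with $d(z,z_j(\theta))\le1$,
\[
\|v_z\|_{z_{j-1}(\theta)}<e^{-\lambda D/2+\epsilon R}\,\|v_z\|_z .
\]
\end{itemize}
\end{Def}

Property (E2) says that the single linear map $v_z$ shrinks at the full rate as we move back along the ray by one step.

\begin{Lem}\label{l:E}
The measure of the complement of $E$ tends to zero as $R\to\infty$.
\end{Lem}
\begin{proof}
The estimates below hold uniformly outside a set of directions whose measure tends to zero. Property (E1) follows from \eqref{e:typical} and Lemma~\ref{l:typicalHeight}, taking $z$ to be the last visit of the ray to $\cK$ before time $R$.

For (E2), Lemma~\ref{l:drift}, \eqref{e:chain} and \eqref{e:typical} give
\[
\|v_z-v_{z_j}\|_{z_j}\le e^{o(R)},\qquad
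\|v_z-v_{z_{j-1}}\|_{z_{j-1}}\le e^{\lambda D/2+o(R)} .
\]
Lemma~\ref{l:typicalHeight} gives $h(z_j)=e^{\lambda jD/2+o(R)}$ for $1\le j\le k$. Since $\lambda>0$ and $j\ge2$, it follows that
\[
\|v_z\|_z\ge e^{\lambda jD/2-o(R)},\qquad
\|v_z\|_{z_{j-1}}\le e^{\lambda(j-1)D/2+o(R)} .\qedhere
\]
\end{proof}

\subsection{There are few ways down}
For $1\le j\le k$, let $n_j$ be the supremum, over all unit balls $B\subset\HH$, of
\[
\#\{\gamma\in\Gamma:\ \gamma z_j(\theta)\in B\text{ for some }\theta\in E\}.
\]

\begin{Lem}\label{l:mult}
We have $n_j\le C^k\exp\big((1-\lambda)jD+D+2k\epsilon R\big)$.
\end{Lem}
\begin{proof}
The orbit $\Gamma o$ is uniformly discrete, so $n_1\le Ce^D$.

Let $j\ge2$, and let $B$ be a unit ball with center $z$. Suppose that $\gamma z_j(\theta)\in B$ with $\theta\in E$. By (E2) and \eqref{e:equiv}, we have $v_z\ne0$, and $\gamma z_{j-1}(\theta)$ lies in
\[
P=\big\{w:\ d(z,w)\le D+1,\ \ \|v_z\|_w<e^{-\lambda D/2+\epsilon R}\|v_z\|_z\big\}.
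\]
This set depends only on $B$.

In an orthonormal basis of $\ker p$, choose a coordinate $\ell$ of $v_z$ with $\|\ell\|_z\ge c\|v_z\|_z$. By Lemma~\ref{l:holo}(1), $u(w)=\|\ell\|_w^{-2}$ is positive and harmonic. On the unit neighborhood of $P$ we have
\[
u\ge c\,e^{\lambda D-2\epsilon R}\,u(z).
\]
The mean of $u$ over the ball of radius $D+2$ about $z$ is $u(z)$. So this neighborhood has area at most $Ce^{(1-\lambda)D+2\epsilon R}$. Hence $P$ is covered by at most $Ce^{(1-\lambda)D+2\epsilon R}$ unit balls, and
\[
n_j\le Ce^{(1-\lambda)D+2\epsilon R}\,n_{j-1}.
\]
The lemma follows by induction.
\end{proof}

\subsection{Subgroups have large convex cores}

\begin{Prop}\label{p:lower}
We have $\rho(R)\ge e^{\lambda R-o(R)}$.
\end{Prop}
\begin{proof}
We may assume $\lambda>0$. Let $q$ be a large integer, and take
\[
k=q^2,\qquad j=q^2-q,\qquad\epsilon=q^{-6}.
\]
Then $jD=(1-1/q)R$. For large $R$, Lemma~\ref{l:mult} gives
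\begin{equation}\label{e:nj}
n_j\le\exp\big((1-\lambda)(1-1/q)R+2R/q^2\big).
\end{equation}

Let $\Delta\subset\Gamma$ be a subgroup realizing $\rho(R+1)$, and let $\cN\subset\HH$ be the convex hull of its limit set. By Proposition~\ref{p:upper}, $\Gamma$ is non-elementary. So for large $R$ the group $\Delta$ is non-elementary and contains a hyperbolic element whose axis passes through $o$. Thus $o\in\cN$. By Gauss--Bonnet and \eqref{e:chi},
\begin{equation}\label{e:core}
\mathrm{area}(\Delta\backslash\cN)\le2\pi\rho(R+1).
\end{equation}
We first show that $E'=\{\theta\in E:\ z_j(\theta)\notin\cN\}$ has measure tending to zero.

By (E1) and Proposition~\ref{p:count}, the points $z_k(\theta)$ with $\theta\in E'$ are covered by the $\Gamma$-translates of at most $Q=Ce^{(\lambda+3\epsilon)R}$ balls of radius $1/2$. Hence they are covered by the $\Gamma$-translates of at most $Q$ unit balls, each centered at one of these points. Let $B$ be one of these unit balls and $y$ its center. We bound the number of $\gamma\in\Gamma$ such that $\gamma z_k(\theta)\in B$ for some $\theta\in E'$.

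Such a $\gamma$ satisfies $d(o,\gamma o)\le2R+1$, so it belongs to $\Delta$. Therefore $\gamma o\in\cN$, while $\gamma z_j(\theta)$ lies in one of the open half-planes $U$ that make up $\HH\setminus\cN$. The ray $\gamma z_\theta$ enters $U$ before time $jD$ and never leaves it. In particular $U$ meets $B$. These half-planes are disjoint, and each one meeting $B$ subtends a definite angle at $y$. So there are boundedly many possibilities for $U$.

Fix $U$, and let $I$ be the perpendicular from $y$ to $\partial U$. The point $\gamma z_j(\theta)$ lies on a geodesic segment from $\partial U$ to $B$. By thinness of triangles, it is within a bounded distance of $\partial U\cup I$. Its distance from $y$ is within one of $R/q$. The points of $\partial U\cup I$ at distance $R/q+O(1)$ from $y$ form at most three arcs of bounded length. So $\gamma z_j(\theta)$ lies in one of boundedly many unit balls that depend only on $B$ and $\Delta$. Hence there are at most $Cn_j$ elements $\gamma$.

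For each $\gamma$, the set of $\theta$ with $\gamma z_k(\theta)\in B$ has measure at most $Ce^{-R}$. By \eqref{e:nj},
\[
\mathrm{Leb}(E')\le CQ\,n_j\,e^{-R}
\le C\exp\Big(\Big(-\frac{1-\lambda}{q}+\frac{3}{q^2}\Big)R\Big).
\]
Since $\lambda<1$, this tends to zero when $q$ is large.

By Lemma~\ref{l:E}, the set $E\setminus E'$ now has measure at least $\pi$ for large $R$. The segments $z_\theta([jD-1,jD])$ with $\theta\in E\setminus E'$ lie in $\cN$, by convexity. They fill a set of area at least $ce^{jD}$, and each $\Delta$-orbit meets this set in at most $n_j$ points. From \eqref{e:core} and \eqref{e:nj} we obtain
\[
\rho(R+1)\ge c\,e^{jD}/n_j\ge c\exp\big(\lambda(1-1/q)R-2R/q^2\big).
\]
As $q$ is arbitrarily large, the proposition follows.
\end{proof}

\section{The growth of the number of generators}\label{s:main}

\subsection{The main theorem}

\begin{Thm}\label{t:main}
Let $X$ be quadratic of dimension three, and let $\lambda$ be the Lyapunov exponent of the Galois conjugate of its tautological plane. Then the Veech group of $X$ is conservative and infinitely generated. There is an $\eta>0$ such that, as $x\to\infty$,
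\[
x^{\lambda-o(1)}\le r(x)\le Cx^{1-\eta}
\qquad\text{and}\qquad
\limsup_{x\to\infty}\frac{r(x)}{x^{3/5}}>0 .
\]
Furthermore, the growth exponent $\limsup\log r(x)/\log x$ equals the area growth exponent $\limsup\log A(R)/R$ of $\Gamma\backslash\HH$.
\end{Thm}
\begin{proof}
Proposition~\ref{p:upper} gives conservativity. Combined with Theorem~\ref{t:area}, it also gives the upper bound and the equality of exponents. Proposition~\ref{p:lower} and \eqref{e:rrho} give the lower bound.

The orbit of $X$ is not closed, so $\Gamma$ is not a lattice. As $\cM$ has rank one, \S\ref{sss:cyl} provides a periodic direction that is not parabolic. By Proposition~\ref{p:ford} and Theorem~\ref{t:area}, $r(x)$ is not $o(x^{3/5})$. In particular $r$ is unbounded, so $\Gamma$ is infinitely generated.
\end{proof}

\subsection{Genus two, and examples}

\begin{Cor}\label{c:genusTwo}
Every infinitely generated Veech group of a genus two translation surface satisfies the conclusions of Theorem~\ref{t:main} with $\lambda=1/2$.
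\end{Cor}
\begin{proof}
The group is non-elementary, so it contains a hyperbolic element. Its trace field has degree at most two \cite{KS}. The field is not $\mathbb Q$, since otherwise the surface would be square-tiled and the group a lattice \cite{GJ}.

By \cite{Mc1}, the form is then an eigenform for real multiplication. Eigenforms in $\mathcal H(2)$ are lattice surfaces, and the eigenform loci in $\mathcal H(1,1)$ are closed, invariant and of dimension three. The orbit is not closed, by Smillie's theorem \cite{SW}. So $X$ lies in $\mathcal H(1,1)$ and is quadratic of dimension three. Finally, the second Lyapunov exponent of every affine measure on $\mathcal H(1,1)$ is $1/2$, by Bainbridge \cite{Ba}.
\end{proof}

\begin{Eg}[The Hubert--Schmidt groups]
Let $X_0$ be a lattice surface with quadratic trace field. As in \cite{HS1}, let $X$ be a cover of $X_0$ branched over one non-periodic connection point, and possibly over the zeros. The orbit closure of $X$ consists of covers of surfaces in the orbit of $X_0$, with the branch point allowed to move. It has dimension three, so Theorem~\ref{t:main} applies. If $X_0\in\mathcal H(2)$, then $\lambda=1/3$ by \cite{Ba}.
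\end{Eg}

\begin{Eg}[McMullen's surface with $a=1+\sqrt3$]
The computation in \cite[\S6.2]{ESS} shows that $r(256)\le2$ for this surface. By Corollary~\ref{c:genusTwo}, nonetheless $r(x)\ge x^{1/2-o(1)}$. Run to norm $x$, the algorithm of \cite{ESS} determines the Dirichlet domain within a ball of radius $\log x+O(1)$. By Proposition~\ref{p:sides}, the number of sides that it finds in this ball lies between $x^{1/2-o(1)}$ and $Cx^{1-\eta}$.
\end{Eg}

\end{document}
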